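\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\fnash}{f^{\mathrm{EQ}}}
\newcommand{\cls}{\mathcal C}

\title{Equilibrium Play Without Agreement of Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
With three or more players, justifications of Nash equilibrium typically rely on assumptions that make the players' beliefs agree and exclude correlation.
We show that these assumptions can be replaced by two conditions on sets of plausible actions that Brandl and Brandt introduced for two players.
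Rationality asks that a single belief, which may be private and correlated, justify all of a player's plausible actions.
Inheritance asks that deleting implausible actions never make another action implausible.
We impose the conditions on any class of finite games that has some natural closure properties and in which all players influence each other, at least indirectly.
They can be satisfied if and only if, up to strategic equivalence, the class consists of potential games or of zero-sum polymatrix games.
Whenever they are satisfied, the plausible actions of every game contain the support of a Nash equilibrium.
On generic games, the finest solution concept is the potential maximizer in the first case and the equilibrium support in the second.
Minimax play and risk dominance thus have a common foundation.
\end{abstract}

\section{Introduction}

Nash equilibrium asks more of three players than of two.
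If two players hold beliefs about each other, and each belief is concentrated on the other player's best responses, then the two beliefs already form an equilibrium.
Three players can meet the same requirement while two of them disagree about the third, or while one of them thinks that the other two are correlated.
Epistemic foundations exclude this by assumption: \citet{AB95} use a common prior and common knowledge of conjectures, and later work weakens these hypotheses but still ties the players' beliefs to each other \citep{Bar09,BT14}.
Even then, it remains open which equilibrium will be played.

This paper derives equilibrium play for any number of players without an assumption on how their beliefs are related.
We use the two axioms of \citet{BB26}, which concern solution concepts that name a set of plausible actions for each player.
By rationality, each player has one belief to which all of her plausible actions are best responses.
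By inheritance, no plausible action loses this status when implausible ones are deleted.
Brandl and Brandt prove that the axioms single out the equilibrium supports of generic two-player zero-sum games.
They also identify three limits of their approach: the axioms are contradictory in some games, they leave coordination problems unresolved, and with more than two players they appear to need supplementary assumptions of agreement and independence.

Our main result (\Cref{thm:main}) locates the first limit exactly and removes the other two.
We impose the axioms on a \emph{rich} class of games, one that is closed under deleting, renaming, and duplicating actions, under positive linear combinations, and under adding strategically irrelevant payoffs.
Suppose that every player influences every other player, at least indirectly.
Then the axioms can be satisfied if and only if the class consists of weighted potential games or of weighted zero-sum polymatrix games, which we call zero-sum networks.
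Moreover, every solution concept that satisfies them contains the support of a Nash equilibrium in every game of the class.
In potential games, it contains a maximizer of the potential, so that the axioms imply risk dominance.
These statements need no genericity assumption.
The conclusion is an inclusion, which may be strict; on generic games, equilibrium play is the finest prediction compatible with the axioms.

The argument is divided according to the class of games.
\Cref{sec:rich} develops two tools for arbitrary rich classes.
A strict equilibrium is plausible if it can be made unique by adding actions within the class (\Cref{lem:plausible}).
Mixed equilibria are reached indirectly, by first adding dominated actions and then deleting the implausible actions on which their domination depends (\Cref{lem:updown}).
\Cref{sec:potential,sec:zerosum} apply these tools to potential games and zero-sum networks.
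\Cref{sec:general} determines all rich classes on which the axioms can be satisfied, whether or not the players influence each other, and deduces the main result.
It also characterizes the individual games for which the axioms remain satisfiable when any number of copies are played side by side.

The closest earlier result is that of \citet{BB26}, who work with one game and its subgames.
With three players, this domain is too small to yield equilibrium play (\Cref{ex:three}).
We ask in addition that the solution concept be defined when further actions of the same kind become available.
The axioms themselves are unchanged, and they still compare a game only with its subgames.
Making an equilibrium unique by adding actions is the idea behind the sustainable equilibria of Myerson and Hofbauer \citep[see][]{GLP23}.
Among all games, this is possible for every strict equilibrium.
It becomes a selection criterion here because the added actions have to respect the class.

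Other axiomatizations of Nash equilibrium take strategy profiles as solutions, so that agreement and independence are part of the model \citep{PT96,NPRV96,BB24,Cre25}.
\Citet{PPT96} study the potential maximizer of \citet{MS96} axiomatically, using consistency with respect to the removal of players.
The potential maximizer has also been justified through dynamics \citep{Blu93,HS99} and incomplete information (\citealp{Ui01}; but see \citealp{HU26}).
Zero-sum networks were studied by \citet{BF98} and \citet{CCDP16}.
The two obstructions that we find in \Cref{sec:general} have computational counterparts: \citet{CD11} show that finding an equilibrium is PPAD-complete in networks of strictly competitive games and in networks that combine coordination with zero-sum games.
Finally, potential and zero-sum games are familiar components in decompositions of games \citep{CMOP11,HR20}, whereas here they arise from the axioms.

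\section{The Model}\label{sec:model}

Let $N=\{1,\dots,n\}$ with $n\ge2$ be the set of players, and let $\Delta(X)$ be the set of probability distributions on a finite set $X$.
Actions are drawn from a fixed countably infinite set of names, and actions that we add to a game always receive unused names.
A \emph{product set} is a set $A=A_1\times\dots\times A_n$, where each $A_i$ is a nonempty finite set of actions.
A game $G=(A,u)$ consists of a product set and a payoff function $u\colon A\to\mathbb R^n$, which we extend multilinearly to strategy profiles $x\in\prod_i\Delta(A_i)$.
We write $\supp(x)=\prod_i\supp(x_i)$.
For a product set $S\subseteq A$, the restriction $G_S$ of $G$ to $S$ is a \emph{subgame} of $G$, and $G$ is an \emph{extension} of $G_S$.

Equilibrium means Nash equilibrium in mixed strategies.
An equilibrium is quasi-strict if every pure best response to it has positive probability, and strict if it is also pure.
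Dominance means strict dominance by a mixed strategy.
A \emph{belief} of player $i$ is an arbitrary element of $\Delta(A_{-i})$.
A term in $i$'s payoff is \emph{nonstrategic} if it does not depend on $a_i$, and it is a \emph{bonus} if it depends only on $a_i$; a penalty is a negative bonus.

Let $w\in\mathbb R^n$ be a vector of positive weights.
A game is a \emph{$w$-potential game} with potential $\Phi\colon A\to\mathbb R$ if $w_iu_i-\Phi$ is nonstrategic for every $i$.
It is a \emph{$w$-zero-sum network} if, up to nonstrategic terms,
\begin{align}\label{eq:network}
    w_iu_i(a)=b_i(a_i)+\sum_{j\ne i}M_{ij}(a_i,a_j),\qquad\text{where } M_{ij}(a_i,a_j)=-M_{ji}(a_j,a_i).
\end{align}
For two players, these are the strategically zero-sum games \citep{MV78}.

Let $\cls$ be a class of games that is closed under subgames.
A solution concept $f$ on $\cls$ maps each $G=(A,u)\in\cls$ to a product set $f(G)=\prod_if_i(G)\subseteq A$ of \emph{plausible} actions.
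The two axioms state that, for every $G=(A,u)\in\cls$, every product set $S\subseteq A$, and every player $i$,
\begin{align}
    &f(G)\subseteq S\text{ implies }f(G)\subseteq f(G_S),\tag{inheritance}\\
    &\text{all actions in $f_i(G)$ are best responses in $G$ to one belief of $i$.}\tag{rationality}
\end{align}
The second condition is equivalent to $f_i(G)$ being the support of an undominated strategy (\citealp{Pea84}, Lemma~3; \citealp{Wei20}, Proposition~1).
We say that the axioms are \emph{satisfiable} on $\cls$ if some solution concept on $\cls$ satisfies both, and satisfiable on a game if they are satisfiable on the class of its subgames.

A product set $X\subseteq A$ is \emph{self-supporting} if each player $i$ has a belief in $\Delta(X_{-i})$ to which all actions in $X_i$ are best responses in $G$.
The following observations carry over from \citet{BB26}.

\begin{lemma}\label{lem:basic}
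    Let $f$ satisfy inheritance and rationality.
    Then, $f(G)$ is self-supporting.
    Moreover, if all actions that an extension $H$ adds to $G$ are dominated in $H$, then $f(H)\subseteq f(G)$.
\end{lemma}
\begin{proof}
    For $S=A_i\times f_{-i}(G)$, inheritance gives $f_i(G)\subseteq f_i(G_S)$, and rationality in $G_S$ provides the required belief.
    For the second claim, dominated actions are never best responses.
    So $f(H)$ contains only actions of $G$, and inheritance applies.
\end{proof}

With two players, the beliefs behind a self-supporting set form an equilibrium.
With three, there need not be any equilibrium within the set.

\begin{example}\label{ex:three}
    Three players choose between actions $h$ and $t$.
    Player~2 pays player~1 according to the matrix
    \begin{align*}
        \begin{pmatrix}\hphantom{-}2&-4\\-4&\hphantom{-}8\end{pmatrix},
    \end{align*}
    and player~1 pays one unit to player~3 if $a_1=a_3$.
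    In the unique equilibrium of this zero-sum network, the probabilities of $h$ are $\frac23$, $\frac{13}{18}$, and $1$.
    Nevertheless, $X=\{h,t\}\times\{h,t\}\times\{t\}$ is self-supporting: players~1 and~2 believe in the equilibrium $(\frac23,\frac{11}{18},0)$ of the subgame on $X$, and player~3 believes that $a_1=t$.
    Assign $X$ to the full game, and assign to each proper subgame the actions used in its equilibria.
    By \Cref{lem:essential} below, this satisfies both axioms.
    Our results show that it cannot be continued to all zero-sum networks.
\end{example}

\section{Rich Classes of Games}\label{sec:rich}

A nonempty class $\cls$ is \emph{rich} if it is closed under the following operations.
\begin{enumerate}[label=(\roman*)]
    \item Substitution: if $(A,u)\in\cls$ and $\phi_i\colon B_i\to A_i$ for all $i$, then $(B,u\circ\phi)\in\cls$.
    \item Combination: if $(A,u),(A,v)\in\cls$ and $\alpha,\beta>0$, then $(A,\alpha u+\beta v)\in\cls$.
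    \item Addition of nonstrategic terms.
\end{enumerate}
Substitution deletes, renames, and duplicates actions.
Combination changes the unit of payoffs and lets chance determine which of two games is being played.
The class of all games is rich, as are the $w$-potential games, the $w$-zero-sum networks, and the games in which incentives depend only on the neighbors in a given graph.
Intersections of rich classes are rich.
These are conditions on the domain only, and a solution concept need not respect any of the three operations.

Given two actions $a_i,a_i'$ of player $i$, let $D_iv=v(a_i',\cdot)-v(a_i,\cdot)$.
For $i\ne j$, let $L_{ij}\subseteq\mathbb R^2$ be the linear span of all values of
\begin{align*}
    (D_iD_ju_i,\;D_iD_ju_j),
\end{align*}
taken over all games in $\cls$, all pairs of actions of $i$ and of $j$, and all actions of the remaining players.
Player $j$ \emph{influences} $i$ if some vector in $L_{ij}$ has a nonzero first coordinate, that is, if $j$'s action matters for a payoff comparison of $i$ in some game of $\cls$.
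The strongly connected components of this relation are called \emph{blocks}, and $\cls$ is \emph{connected} if there is only one block.

\begin{lemma}\label{lem:closure}
    Let $\cls$ be rich.
    \begin{enumerate}[label=(\alph*)]
        \item For every $A$, the functions $u$ with $(A,u)\in\cls$ form a linear space.
        \item If $(A,u)\in\cls$ and $\phi_i\colon B_i\to\Delta(A_i)$ for all $i$, then $(B,u\circ\phi)\in\cls$.
        \item If $(\alpha,\beta)\in L_{ij}$ and $M$ is any function of $(a_i,a_j)$, then $\cls$ is closed under simultaneously adding $\alpha M$ to $u_i$ and $\beta M$ to $u_j$.
        \item If $u_i$ depends on $a_i$ in some game of $\cls$, then $\cls$ is closed under adding bonuses for $i$.
        \item Two extensions in $\cls$ of the same game that share no added action have a common extension in $\cls$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For (a), the sum of $u\circ\pi$ over all tuples $\pi$ of permutations of the action sets is constant.
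    Hence, $-u$ is a sum of substitutions of $u$ plus a constant.

    For (b), draw $\psi_i(b_i)$ from $\phi_i(b_i)$, independently for all $i$ and $b_i\in B_i$.
    Then, $u\circ\phi$ is the expectation of $u\circ\psi$ and thus a convex combination of substitutions.

    For (c), it suffices by (a) to treat a generator $(\alpha,\beta)$ of $L_{ij}$ and the indicator function $M$ of a single pair $(s,t)$.
    Suppose that the generator comes from the payoff function $u$, the profile $a$, and the alternative actions $a_i'$ and $a_j'$.
    Let $\phi^{00}$ be constant with value $a$.
    Obtain $\phi^{10}$ by sending $s$ to $a_i'$ instead, $\phi^{01}$ by sending $t$ to $a_j'$ instead, and $\phi^{11}$ by doing both.
    Then, $u\circ\phi^{11}-u\circ\phi^{10}-u\circ\phi^{01}+u\circ\phi^{00}$ pays $\alpha M$ to $i$, $\beta M$ to $j$, and a nonstrategic term to everyone else.
    Part (d) follows in the same way from $u\circ\phi^{10}-u\circ\phi^{00}$.

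    For (e), let $(B,v)$ and $(B',v')$ extend $(A,u)$, and fix $o\in A$.
    For $S\in\{A,B,B'\}$, let $\pi^S$ replace each action of a player $i$ outside $S_i$ by $o_i$.
    The function $v\circ\pi^B+v'\circ\pi^{B'}-u\circ\pi^A$ on $\prod_i(B_i\cup B_i')$ extends both $v$ and $v'$.
\end{proof}

In the situation of (b), we say that $b_i$ \emph{acts as} the lottery $\phi_i(b_i)$.
For the rest of this section, $\cls$ is a rich class.
We call an action profile $z$ \emph{sustainable} in $G\in\cls$ if $G$ has an extension in $\cls$ in which $z$ is a strict equilibrium and no other equilibrium exists.
The next lemma is the source of agreement and independence.
It constructs extensions in which all plausible actions of a player are nearly identical, which leaves almost no room for beliefs to differ.

\begin{lemma}\label{lem:plausible}
    If $z$ is sustainable in $G\in\cls$, then $G$ has an extension in $\cls$ with no self-supporting set other than $\{z\}$.
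    Hence, $z\in f(G)$ whenever $f$ satisfies inheritance and rationality on the subgames of this extension.
\end{lemma}
\begin{proof}
    Let $H=(B,u)$ be an extension that witnesses sustainability.
    For $k\ge1$, let $H_k$ be the game in which player $i$'s actions are the lotteries $x_i\in\Delta(B_i)$ whose probabilities are multiples of $1/k$, and her payoff is
    \begin{align*}
        u_i(x)+k^{-1/2}\bigl(1-\|x_i\|^2\bigr),
    \end{align*}
    where $\|\cdot\|$ is the Euclidean norm.
    This game extends $H$.
    It belongs to $\cls$ by \Cref{lem:closure}(b) and (d); since $z$ is strict, (d) applies to every player with more than one action.

    Suppose that, for infinitely many $k$, $H_k$ has a self-supporting set $X^k\ne\{z\}$.
    Let $g_i^k\in\mathbb R^{B_i}$ list the expected values of $u_i$ for the actions in $B_i$ under the corresponding belief of player $i$.
    Every element of $X_i^k$ maximizes $F(x_i)=g_i^k\cdot x_i-k^{-1/2}\|x_i\|^2$ over the grid of lotteries.
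    At the midpoint of $x_i,x_i'\in X_i^k$, the function $F$ exceeds this maximum by $k^{-1/2}\|x_i-x_i'\|^2/4$.
    The midpoint is within $O(1/k)$ of a grid point, and $F$ is Lipschitz uniformly in $k$.
    Thus, $X_i^k$ has diameter $O(k^{-1/4})$.

    Along a subsequence, the sets $X^k$ therefore converge to a single strategy profile $x$ of $H$.
    As $i$'s belief is concentrated on $X_{-i}^k$, we get $g_i^k\to u_i(\cdot,x_{-i})$.
    Comparing the elements of $X_i^k$ with the actions in $B_i$ and passing to the limit shows that $x$ is an equilibrium of $H$, so $x=z$.
    By strictness, there is $\gamma>0$ such that $g_i^k(z_i)\ge g_i^k(b_i)+\gamma$ for all $b_i\ne z_i$ and all large $k$ in the subsequence.
    Relative to $z_i$, a lottery $x_i$ then loses at least $\gamma(1-x_i(z_i))$, while its bonus is at most $2k^{-1/2}(1-x_i(z_i))$.
    For large $k$, this makes $z_i$ the only best response for every $i$, contradicting $X^k\ne\{z\}$.
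    The last claim follows from \Cref{lem:basic} and inheritance.
\end{proof}

A \emph{compromise} between two distinct actions of a player is a new action that acts as the even lottery between them and carries a bonus $\delta>0$.
Once it is available, the two actions are never best responses to the same belief.
The third column in the nonexistence example of \citet{BB26} serves the same purpose.

\begin{lemma}\label{lem:compromise}
    A sustainable profile remains sustainable when finitely many compromises with a sufficiently small bonus are added for one player.
\end{lemma}
\begin{proof}
    Let $H$ witness that $z$ is sustainable, and add the compromises to $H$.
    The result is in $\cls$ by \Cref{lem:closure}(b) and (d).
    For $\delta=0$, each of its equilibria induces an equilibrium of $H$.
    Every compromise puts weight on an action that $z$ does not use, so $z$ is still strict and the only equilibrium.
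    For small $\delta>0$, all equilibria are close to $z$ because the equilibrium correspondence has a closed graph, and they equal $z$ because $z$ is strict.
\end{proof}

\begin{lemma}\label{lem:two}
    If some game in $\cls$ has two sustainable profiles, then $\cls$ contains a game on which the axioms are not satisfiable.
\end{lemma}
\begin{proof}
    Let $y$ and $z$ be sustainable with $y_i\ne z_i$.
    By \Cref{lem:compromise}, both are sustainable in a game $G$ that contains a compromise between $y_i$ and $z_i$.
    \Cref{lem:plausible} gives one extension of $G$ for each of them, and \Cref{lem:closure}(e) gives a common extension.
    On its subgames, the axioms imply $y,z\in f(G)$, which violates rationality.
\end{proof}

The final lemma of this section applies to games that need not have any sustainable profile themselves.
It says that deleting implausible actions cannot turn a dominated action into part of a sustainable profile.

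\begin{lemma}\label{lem:updown}
    Let $f$ satisfy inheritance and rationality on $\cls$.
    Let $H=(B,v)\in\cls$ extend $G=(A,u)$ by actions that are dominated in $H$, and let $S$ be a product set with $f(G)\subseteq S\subseteq B$.
    Then, every sustainable profile of $H_S$ lies in $A$.
\end{lemma}
\begin{proof}
    Suppose that $z$ is sustainable in $H_S$ and $z_i\notin A_i$.
    Add to $H$ and to $S$ a compromise between $z_i$ and each other action in $S_i$, and call the results $H'$ and $S'$.
    If $p$ dominates $z_i$, then $\frac12p+\frac12a_i$ dominates the compromise between $z_i$ and $a_i$ for small $\delta$.
    The dominated actions of the other players stay dominated, because compromises act as lotteries.
    Hence, \Cref{lem:basic} gives $f(H')\subseteq f(G)\subseteq S'$, and inheritance gives $f(H')\subseteq f(H'_{S'})$.
    In particular, some $a_i\in f_i(G)\subseteq S_i\setminus\{z_i\}$ is plausible in $H'_{S'}$.
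    For small $\delta$, so is $z_i$, by \Cref{lem:compromise,lem:plausible}.
    This violates rationality, since $S'$ contains a compromise between the two.
\end{proof}

\section{Potential Games}\label{sec:potential}

In this section, $\cls$ is a rich and connected class of $w$-potential games.
Multiplying player $i$'s payoffs by $w_i$ throughout the class affects neither richness nor the axioms, so we take all weights to be $1$ in the proofs.
Then $D_iD_ju_i=D_iD_ju_j$.
Influence is therefore given by a connected undirected graph with edge set $E$, and $L_{ij}$ is spanned by $(1,1)$ for $\{i,j\}\in E$.

Whether a potential game belongs to $\cls$ depends only on its potential.
By \Cref{lem:closure}, the potentials of games in $\cls$ are closed under linear combinations and the substitution of lotteries.
They include all functions of one player's action and all functions of $(a_i,a_j)$ with $\{i,j\}\in E$.
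We can thus describe an extension by its potential, extending the nonstrategic terms arbitrarily.

\begin{lemma}\label{lem:maximizer}
    If $z$ is the unique maximizer of the potential of $G\in\cls$, then $z$ is sustainable in $G$.
\end{lemma}
\begin{proof}
    Normalize the potential so that $\Phi(z)=0$, and let
    \begin{align*}
        \Phi_j(a)=\Phi(a_1,\dots,a_j,z_{j+1},\dots,z_n)-\Phi(a_1,\dots,a_{j-1},z_j,\dots,z_n).
    \end{align*}
    Then, $\Phi=\sum_j\Phi_j$, each $\Phi_j$ is the potential of a game in $\cls$, and $\Phi_j(a)=0$ if $a_j=z_j$.
    Since $z$ is the only strategy profile with $\Phi\ge0$, compactness gives $\eta>0$ such that
    \begin{align}\label{eq:near}
        \Phi(x)\ge-2n\eta\quad\text{implies that $z_j$ uniquely maximizes $\Phi(\cdot,x_{-j})$ for all $j$.}
    \end{align}
    Let $h_j(z_j)=\eta$ and $h_j(a_j)=2\eta$ for $a_j\ne z_j$.

    For $k\ge1$, let each player $j$ choose a pair $(a_j,t_j)$ with $t_j\in\{0,\frac1k,\dots,1\}$, and consider the potential
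    \begin{align*}
        \Psi(a,t)=\sum_j(1-t_j)\Phi_j(a)-\sum_jt_jh_j(a_j)-\sqrt k\sum_{\{i,j\}\in E}(t_i-t_j)^2.
    \end{align*}
    Raising all levels $t_j$ together fades out $\Phi$ in favor of a game in which $z$ is dominant, and the last term keeps the levels together.
    Identifying $(a_j,0)$ with $a_j$, we obtain an extension of $G$.
    It belongs to $\cls$, because $(1-t_j)\Phi_j(a)$ arises from $\Phi_j$ when $(a_j,t_j)$ acts as $(1-t_j)a_j+t_jz_j$ and $(a_i,t_i)$ acts as $a_i$ for $i\ne j$.
    If only player $j$ deviates from $(z,0)$, the potential becomes at most $(1-t_j)\Phi(a_j,z_{-j})-t_j\eta<0$.
    So $(z,0)$ is a strict equilibrium.

    Suppose that there is another equilibrium for infinitely many $k$.
    In such an equilibrium, let $x_j^k$ be the distribution of $a_j$, let $\bar t_j$ be the expectation of $t_j$, and let $m_j$ be the average of $\bar t_i$ over the $d_j$ neighbors $i$ of $j$.
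    Up to terms that do not depend on $t_j$, the expected potential of the action $(a_j,t_j)$ is
    \begin{align}\label{eq:level}
        g_j(a_j)\,t_j-\sqrt k\,d_j(t_j-m_j)^2,\qquad\text{where } g_j(a_j)=-\Phi_j(a_j,x^k_{-j})-h_j(a_j).
    \end{align}
    As $g_j$ is bounded and $m_j\in[0,1]$, every level used by $j$ satisfies $|t_j-m_j|=O(k^{-1/2})$.
    Pass to a subsequence along which $x^k$ converges to some $x$ and all $\bar t_j$ converge.
    Each limit of $\bar t_j$ is the average of the limits at the neighbors of $j$.
    Since the graph is connected, these limits have a common value $\tau$, and all levels used in equilibrium converge uniformly to $\tau$.

    We claim that, for every $j$ and $a_j\ne z_j$,
    \begin{align}\label{eq:gain}
        (1-\tau)\bigl(\Phi(z_j,x_{-j})-\Phi(a_j,x_{-j})\bigr)+\tau\eta>0.
    \end{align}
    This is clear for $\tau=1$.
    If $\tau<1$ and $k$ is large, every level used in equilibrium can be raised by $1/k$.
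    Doing so is not profitable, so \eqref{eq:level} gives
    \begin{align*}
        g_j(a_j)\le2\sqrt k\,d_j(t_j-m_j)+d_j/\sqrt k
    \end{align*}
    for every action $(a_j,t_j)$ that is used.
    Take expectations and sum over $j$.
    Since $\sum_jd_j(\bar t_j-m_j)=0$, we obtain $-\Phi(x^k)-2n\eta\le n^2/\sqrt k$.
    Thus, $\Phi(x)\ge-2n\eta$, and \eqref{eq:gain} follows from \eqref{eq:near}.

    The left-hand side of \eqref{eq:gain} is the limit of the gain from replacing $(a_j,t_j)$ by $(z_j,t_j)$ at any level used in equilibrium.
    For large $k$, every player $j$ therefore chooses $a_j=z_j$, and $g_j(z_j)=-\eta$.
    Let $t_j$ be the highest level used by any player, so that $t_j\ge m_j$.
    If $t_j>0$, then lowering it by $1/k$ increases \eqref{eq:level} by at least $(\eta-n/\sqrt k)/k$, which is positive for large $k$.
    Hence, all levels are zero and the equilibrium is $(z,0)$, a contradiction.
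\end{proof}

\begin{theorem}\label{thm:potential}
    Let $f$ satisfy inheritance and rationality on a rich and connected class $\cls$ of $w$-potential games.
    Then, for every $G\in\cls$, $f(G)$ contains a maximizer of the potential of $G$.
\end{theorem}
\begin{proof}
    Suppose that $X=f(G)$ contains no maximizer of $\Phi$.
    Let $y$ be a maximizer, and choose $\epsilon>0$ with $\Phi(y)-2n\epsilon>\max_X\Phi$.
    Obtain $G'$ by giving each player $i$ an action $o_i$ that acts as $y_i$ with penalty $\epsilon$.
    By \Cref{lem:basic}, $f(G')\subseteq X$.

    Obtain $H$ from $G'$ by giving each player $i$ an action $z_i$ that acts as $y_i$ with penalty $2\epsilon$.
    In addition, lower the potential by $2n\epsilon$ for every edge at which one player $i$ chooses $z_i$ and the other chooses an action of $G$.
    Then, $H\in\cls$, and $o_i$ dominates $z_i$.
    Let $S=\prod_i(X_i\cup\{z_i\})$.
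    The potential of $z$ is $\Phi(y)-2n\epsilon$, which exceeds that of every profile in $X$.
    By connectedness, every other profile in $S$ incurs the reduction on some edge as well as a penalty, so its potential is also lower than that of $z$.
    By \Cref{lem:maximizer}, $z$ is sustainable in $H_S$.
    This contradicts \Cref{lem:updown}, applied to $G'$ and $H$.
\end{proof}

Conversely, fix a linear order on all action profiles, and let $\fnash(G)$ consist of the first maximizer of the potential of $G$.
This profile is an equilibrium, and it is the first maximizer in every subgame that contains it.
Hence, $\fnash$ satisfies both axioms.

\begin{example}\label{ex:risk}
    Consider a $2\times2$ game with two strict equilibria $y$ and $z$, and let $p_i$ and $q_i$ be player $i$'s losses from deviating at $y$ and at $z$.
    This is a $w$-potential game for $w_i=1/(p_i+q_i)$, and
    \begin{align*}
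        \Phi(y)-\Phi(z)=w_1p_1-w_2q_2=w_1w_2(p_1p_2-q_1q_2).
    \end{align*}
    So $y$ is the unique maximizer exactly if it risk dominates $z$ in the sense of \citet{HS88}.
    On the subgames of this game alone, the axioms permit either equilibrium.
    On the class of $w$-potential games, they require the risk-dominant one to be plausible.
\end{example}

\section{Zero-Sum Networks}\label{sec:zerosum}

We now consider $w$-zero-sum networks and again take all weights to be $1$.
For strategy profiles $x$ and $y$, the total gain from the unilateral deviations to $y$ is, by \eqref{eq:network},
\begin{align*}
    \Gamma(x,y)=\sum_i\bigl(u_i(y_i,x_{-i})-u_i(x)\bigr)=\sum_i\bigl(b_i(y_i)-b_i(x_i)\bigr)+\sum_i\sum_{j\ne i}M_{ij}(y_i,x_j).
\end{align*}
This function is affine in each argument and satisfies $\Gamma(x,y)=-\Gamma(y,x)$.
A profile $x$ is an equilibrium if and only if $\Gamma(x,y)\le0$ for all $y$.

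For a zero-sum network $G$, let $\fnash_i(G)$ be the set of actions that player $i$ uses in some equilibrium.
This generalizes the essential set of \citet{DL99}, and the following lemma is proved as in the two-player case.

\begin{lemma}\label{lem:essential}
    For every zero-sum network $G$, $\fnash(G)$ is the support of an equilibrium, and $\fnash(G_S)=\fnash(G)$ whenever $\fnash(G)\subseteq S$.
    In particular, $\fnash$ satisfies inheritance and rationality.
\end{lemma}
\begin{proof}
    For every skew-symmetric matrix $Q$, there is a probability vector $\pi$ such that $\pi^tQ\le0$ and $\pi_b>0$ whenever $(\pi^tQ)_b=0$ \citep{Tuc56}.
    Apply this to $Q=(\Gamma(a,b))_{a,b\in A}$, and let $x$ be the profile of marginals of $\pi$.
    Then, $(\pi^tQ)_b=\Gamma(x,b)$, so $x$ is an equilibrium.
    Every profile $b$ of pure best responses to $x$ has $\Gamma(x,b)=0$ and hence $\pi_b>0$, so $x$ is quasi-strict.

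    If $x$ is any quasi-strict equilibrium and $y$ is any equilibrium, then $\Gamma(x,y)=-\Gamma(y,x)\ge0$.
    Thus, each $y_i$ is a best response to $x$, and $\supp(y)\subseteq\supp(x)$.
    It follows that $\fnash(G)=\supp(x)$.
    The second claim holds because $x$ is also a quasi-strict equilibrium of $G_S$.
\end{proof}

Let $\cls$ be a rich and connected class of zero-sum networks.
Since $D_iD_ju_i=-D_iD_ju_j$, influence is again given by a connected undirected graph, and we write $j\sim i$ for its edges.
By \Cref{lem:closure}, $\cls$ is closed under bonuses and under payments between neighbors that depend on the actions of these two players.
The next proof adapts a construction for unrestricted games \citep[see][]{GLP23} to this constraint.

\begin{lemma}\label{lem:strict}
    Every strict equilibrium $z$ of a game $G=(A,u)\in\cls$ is sustainable.
\end{lemma}
\begin{proof}
    Let $\epsilon>0$ be smaller than every loss from a unilateral deviation to another action at $z$.
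    Give each player $i$ an action $r_i$ that acts as $z_i$ with penalty $\epsilon$.
    Whenever $i$ chooses $r_i$, let her receive a large amount $R$ from every neighbor $j$ who chooses an action in $A_j\setminus\{z_j\}$.

    We compare $r_i$ with an action $a_i\in A_i\setminus\{z_i\}$.
    Player $i$ makes none of the new payments when choosing $r_i$ and receives none when choosing $a_i$.
    If every neighbor $j$ chooses $z_j$ or $r_j$, then $r_i$ is better by the choice of $\epsilon$, since the other players do not influence $i$.
    Otherwise, $r_i$ is better because it earns $R$.
    So $r_i$ dominates $a_i$.
    Once these actions are eliminated for all players, $z_i$ dominates $r_i$.
    Hence, $z$ is strict and the only equilibrium of the extension.
\end{proof}

\begin{theorem}\label{thm:zerosum}
    Let $f$ satisfy inheritance and rationality on a rich and connected class $\cls$ of $w$-zero-sum networks.
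    Then, for every $G\in\cls$, $f(G)$ contains the support of an equilibrium of $G$.
\end{theorem}
\begin{proof}
    Suppose that $X=f(G)$ contains the support of no equilibrium.
    Obtain $G'=(A',u)$ by giving each player $i$ an action $o_i$ that acts as one of her actions with penalty $1$.
    By \Cref{lem:basic}, $f(G')\subseteq X$.

    No profile $x$ with $\supp(x)\subseteq X$ is an equilibrium of $G'$, so $\max_y\Gamma(x,y)>0$ for each such $x$.
    By compactness and the minimax theorem, there is a single strategy profile $y$ of $G'$ with $\Gamma(x,y)>0$ for all of them, and by continuity we may take $y$ to be completely mixed.
    Let
    \begin{align*}
        s_i=u_i(y)-\max_{a_i\in X_i}u_i(a_i,y_{-i}).
    \end{align*}
    Since $\Gamma(x,y)=-\Gamma(y,x)=\sum_i(u_i(y)-u_i(x_i,y_{-i}))$, the average $s$ of the numbers $s_i$ is positive.
    We redistribute this surplus along the graph.
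    As the graph is connected and $\sum_i(s-s_i)=0$, there are numbers $c_{ij}=-c_{ji}$ for $j\sim i$ such that
    \begin{align*}
        s_i+\sum_{j\sim i}c_{ij}=s\qquad\text{for all } i.
    \end{align*}

    Obtain $H=(B,v)\in\cls$ from $G'$ by giving each player $i$ an action $z_i$ that acts as $y_i$ with penalty $s/2$, and by letting $i$ receive from each neighbor $j$ the net amount
    \begin{align*}
        \begin{cases}
            c_{ij}&\text{if they choose }(z_i,z_j),\\
            R&\text{if they choose }(o_i,z_j),\\
            -R&\text{if they choose }(z_i,o_j),\\
            0&\text{otherwise.}
        \end{cases}
    \end{align*}
    Here, $R>0$ is so large that $R\,y_i(o_i)\ge c_{ij}$ for all $j\sim i$.
    For every $b_{-i}\in B_{-i}$,
    \begin{align*}
        v_i(y_i,b_{-i})-v_i(z_i,b_{-i})=\frac s2+\sum_{j\sim i\colon b_j=z_j}\bigl(R\,y_i(o_i)-c_{ij}\bigr)+\sum_{j\sim i\colon b_j=o_j}R>0.
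    \end{align*}
    Thus, $y_i$ dominates $z_i$ in $H$.
    On the other hand, for every $a_i\in X_i$ we have $a_i\ne o_i$ and hence
    \begin{align*}
        v_i(z)-v_i(a_i,z_{-i})\ge s_i-\frac s2+\sum_{j\sim i}c_{ij}=\frac s2>0.
    \end{align*}
    So $z$ is a strict equilibrium of $H_S$ for $S=\prod_i(X_i\cup\{z_i\})$, and it is sustainable there by \Cref{lem:strict}.
    This contradicts \Cref{lem:updown}, applied to $G'$ and $H$.
\end{proof}

\section{General Games}\label{sec:general}

It remains to determine where the axioms can be satisfied.
Fixing the actions of all players outside a block $K$ in a game of $\cls$ \emph{induces} a game among the players in $K$.
We call $\cls$ \emph{layered} if each block $K$ has a vector $w$ of positive weights such that all games induced on $K$ are $w$-potential games or all of them are $w$-zero-sum networks.
Blocks with one player meet this requirement trivially.

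\begin{theorem}\label{thm:layered}
    For every rich class $\cls$, the following are equivalent.
    \begin{enumerate}[label=(\roman*)]
        \item Inheritance and rationality are satisfiable on $\cls$.
        \item Inheritance and rationality are satisfiable on every game in $\cls$.
        \item $\cls$ is layered.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Clearly, (i) implies (ii).
    Assume (ii).
    By \Cref{lem:two}, no game in $\cls$ has two sustainable profiles.
    We derive (iii) in three steps.
    The games constructed below belong to $\cls$ by \Cref{lem:closure}(c) and (d), and players who are not mentioned have a single action.

    First, we show that influence is balanced along cycles.
    Consider $m\ge2$ distinct players, numbered $1,\dots,m$ modulo $m$, with $(1,\beta_l)\in L_{l,l-1}$ for all $l$.
    We claim that
    \begin{align}\label{eq:cycle}
        \prod_l|\beta_l|\ge1.
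    \end{align}
    Otherwise, choose numbers $\beta_l'>|\beta_l|$ with product $1$ and numbers $c_l>0$ with $c_{l-1}=\beta_l'c_l$.
    Let the actions of player $l$ be pairs $(s_l,t_l)\in\{-1,1\}^2$.
    For each $l$, pay $c_ls_lt_{l-1}$ to player $l$ and $\beta_lc_ls_lt_{l-1}$ to player $l-1$.
    The resulting payoffs are
    \begin{align*}
        u_l=c_l\,(s_lt_{l-1}+\rho_l\,t_ls_{l+1}),\qquad\text{where }\rho_l=\beta_{l+1}/\beta_{l+1}'\in(-1,1).
    \end{align*}
    Let $G$ be the game in which each of the $m$ players has the actions $(1,1)$ and $(-1,-1)$.
    Extend $G$ by giving player~1 the action $(-1,1)$ with bonus $c_1(1+|\rho_1|)$.
    This action dominates $(-1,-1)$ by at least $c_1(1-|\rho_1|)$, so that $t_1=1$ after elimination.
    If $2\le l\le m$ and $t_{l-1}=1$, then player $l$ prefers $(1,1)$ to $(-1,-1)$ by $2c_l(1+\rho_ls_{l+1})>0$.
    Hence, iterated dominance leaves only $(1,1)$ for players $2,\dots,m$.
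    Given $t_m=1$, player~1 prefers $(1,1)$ to $(-1,1)$ by $c_1(1-|\rho_1|)$.
    A profile that alone survives iterated dominance is strict and the only equilibrium, so the profile in which all choose $(1,1)$ is sustainable in $G$.
    Reversing all signs shows that the opposite profile is sustainable as well.
    This contradiction proves \eqref{eq:cycle}.

    Now fix a block $K$, and suppose that $j\in K$ influences $i\in K$.
    This influence is part of a cycle of distinct players, so $(1,0)\notin L_{ij}$ by \eqref{eq:cycle}.
    Hence, $L_{ij}$ is the line spanned by some $(1,\lambda_{ij})$ with $\lambda_{ij}\ne0$.
    In particular, $i$ also influences $j$, and $\lambda_{ji}=1/\lambda_{ij}$.
    Applying \eqref{eq:cycle} to both orientations of a cycle shows that the product of the numbers $|\lambda_{ij}|$ along it is $1$.
    There are therefore positive weights with $w_i=|\lambda_{ij}|w_j$ on all edges in $K$.
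    After multiplying payoffs by these weights, each edge in $K$ is either \emph{positive}, with $L_{ij}$ spanned by $(1,1)$, or \emph{negative}, with $L_{ij}$ spanned by $(1,-1)$.
    For all other pairs in $K$, $L_{ij}=\{0\}$.

    Second, we show that all edges in $K$ have the same sign.
    If not, then by connectedness there are a positive edge and a negative edge that share a player, say $\{1,2\}$ and $\{2,3\}$.
    Let $G$ be the game in which players~1 and~2 choose from $\{0,1\}$ and both receive $1$ if they match and $0$ otherwise.
    Extend $G$ by giving player~3 a second action, which has penalty $\frac12$ and makes player~2 pay her $2$ if $a_2=1$.
    If $a_2=1$ had probability greater than $\frac14$ in an equilibrium, player~3 would use only the new action, and action~1 would be worse than action~0 for player~2.
    So this probability is at most $\frac14$.
    Then, player~1 chooses $0$, hence player~2 chooses $0$, and hence player~3 does not use the new action.
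    This equilibrium is strict, so coordination on $0$ is sustainable in $G$.
    By symmetry, so is coordination on $1$, a contradiction.

    Third, we identify the games induced on $K$.
    If all edges are positive, then $D_iD_ju_i=D_iD_ju_j$ for all distinct $i,j\in K$, and this condition characterizes potential games \citep[Corollary~2.9]{MS96}.
    If all edges are negative, then $D_iD_ju_i=-D_iD_ju_j$ for all distinct $i,j\in K$.
    For distinct $i,j,l\in K$ and $D=D_iD_jD_l$, this gives $Du_i=-Du_j=Du_l=-Du_i$, so $Du_i=0$.
    Fix a profile $o$ of an induced game.
    For each $a_i$, the function $a_{-i}\mapsto u_i(a)-u_i(o_i,a_{-i})$ has vanishing cross differences and is thus additively separable.
    This yields \eqref{eq:network} with $b_i(a_i)=u_i(a_i,o_{-i})-u_i(o)$ and
    \begin{align*}
        M_{ij}(a_i,a_j)=u_i(a_i,a_j,o_{-ij})-u_i(a_i,o_{-i})-u_i(a_j,o_{-j})+u_i(o)=-M_{ji}(a_j,a_i).
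    \end{align*}
    Hence, $\cls$ is layered.

    Finally, assume (iii), and order the blocks so that no player influences a player in an earlier block.
    We define $f(G)$ block by block.
    For a block $K$, let each player $j$ in an earlier block randomize uniformly over $f_j(G)$, and fix arbitrary actions for the later blocks.
    The resulting game $G^K$ is an average of games induced on $K$, so it is a $w$-potential game or a $w$-zero-sum network, according to the type of $K$.
    Assign $\fnash(G^K)$ to the players in $K$.
    The actions of the later blocks affect only nonstrategic terms and hence do not affect this choice.
    Rationality holds because $\fnash(G^K)$ is the support of an equilibrium of $G^K$.
    For both types of blocks, $\fnash$ is unchanged when actions outside of it are deleted.
    Induction over the blocks therefore gives $f(G_S)=f(G)$ whenever $f(G)\subseteq S$, which proves (i).
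\end{proof}

Combining the three theorems gives our main result.
Recall that $\fnash$ selects a potential maximizer in potential games and the actions used in equilibrium in zero-sum networks.

\begin{theorem}\label{thm:main}
    Let $\cls$ be a rich and connected class of $n$-player games.
    \begin{enumerate}[label=(\alph*)]
        \item Inheritance and rationality are satisfiable on $\cls$ if and only if, for some $w$, $\cls$ consists of $w$-potential games or $\cls$ consists of $w$-zero-sum networks.
        In either case, $\fnash$ satisfies them.
        \item If $f$ satisfies inheritance and rationality on $\cls$, then $f(G)$ contains the support of a Nash equilibrium of $G$ for every $G\in\cls$.
        \item For every such $f$, we have $\fnash(G)\subseteq f(G)$ whenever $G$ has a unique potential maximizer (in the first case) or a unique equilibrium (in the second case).\footnote{Uniqueness holds after adding almost any vector of bonuses to a given game. For potential maximizers, this is clear. In a zero-sum network with unit weights, equilibria $x$ and $x'$ for the bonus vectors $b$ and $b'$ satisfy $(b-b')\cdot(x-x')\ge0$ by the skew-symmetry of $\Gamma$, and monotone correspondences on Euclidean spaces are single-valued almost everywhere \citep{Zar73}.}
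    \end{enumerate}
\end{theorem}
\begin{proof}
    Part (a) is \Cref{thm:layered} for a single block.
    Given (a), parts (b) and (c) follow from \Cref{thm:potential,thm:zerosum}.
\end{proof}

\begin{remark}[Inclusion and equality]
    The inclusion in (c) can be strict.
    If $\fnash$ is modified at a single game from \Cref{ex:risk} so that it returns all actions there, both axioms continue to hold.
    Suppose, however, that inheritance is strengthened to require $f(G_S)=f(G)$ whenever $f(G)\subseteq S$.
    Then, \Cref{lem:plausible,lem:maximizer} give $f(G)=\fnash(G)$ in the potential case whenever the maximizer is unique.
\end{remark}

\begin{remark}[Connectedness]
    Part (b) fails without connectedness.
    Change \Cref{ex:three} so that player~3 earns $2$ if $a_1=a_3=h$ and $3$ if $a_1=a_3=t$, at no cost to player~1.
    The smallest rich class containing this game is layered, with blocks $\{1,2\}$ and $\{3\}$.
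    Player~3 chooses $h$ in equilibrium, but the solution concept from the proof of \Cref{thm:layered} assigns her only $t$.
\end{remark}

\begin{remark}[One extension suffices]
    For a given game $G$, the proofs of \Cref{thm:potential,thm:zerosum} refute each of finitely many candidates $X$ for $f(G)$.
    Each refutation uses only subgames of the game $H'$ from \Cref{lem:updown} and of one extension of $H'_{S'}$.
    By \Cref{lem:closure}(e), all these games have a common extension in $\cls$.
    The conclusion for $G$ thus already follows from the axioms on the subgames of one finite game.
\end{remark}

The classification can also be stated without reference to a class.
For a game $G=(A,u)$, let $G^k$ be the game in which $k$ copies of $G$ are played simultaneously: player $i$ chooses $(a_i^1,\dots,a_i^k)\in A_i^k$ and receives $\sum_lu_i(a^l)$.
Subgames of $G^k$ represent constraints, such as budgets, that link a player's choices across the copies.
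We call $G$ layered if the class $\{G\}$ is layered.

\begin{corollary}\label{cor:single}
    Let $G$ be any finite game.
    Inheritance and rationality are satisfiable on $G^k$ for every $k\ge1$ if and only if $G$ is layered.
    For two players, this means that $G$ is strategically zero-sum, or a weighted potential game, or a game in which one of the players does not influence the other.
\end{corollary}
\begin{proof}
    Let $\cls$ consist of all games whose payoffs are, up to nonstrategic terms, finite sums $\sum_lc_l\,u\circ\phi^l$ with $c_l>0$ and substitutions $\phi^l$.
    This class is rich and contains every $G^k$.
    It has the same influence relation as $\{G\}$, and it is layered if and only if $G$ is.
    So the axioms are satisfiable on every $G^k$ if $G$ is layered, by \Cref{thm:layered}.

    Conversely, suppose that they are satisfiable on every $G^k$.
    Satisfiability is preserved under a substitution $\phi$.
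    Indeed, identify subgames with their product sets, let $f$ satisfy the axioms on the original game, and put $g(S)=S\cap\phi^{-1}(f(\phi(S)))$.
    Beliefs on $\phi(S)$ lift to $S$, so $g$ satisfies rationality.
    If $g(S)\subseteq S'\subseteq S$, then $f(\phi(S))=\phi(g(S))\subseteq\phi(S')\subseteq\phi(S)$, so $g$ satisfies inheritance because $f$ does.

    A sum $\sum_lc_l\,u\circ\phi^l$ with positive integer coefficients is a substitution of some $G^k$.
    The axioms are thus satisfiable on it and, by scaling, on every such sum with positive rational coefficients.
    For fixed action sets, the set of payoff functions on which they are satisfiable is closed: there are finitely many solution concepts, inheritance does not involve payoffs, and rationality is preserved in the limit by compactness of the sets of beliefs.
    Nonstrategic terms are irrelevant to both axioms.
    Hence, they are satisfiable on every game in $\cls$, and $G$ is layered by \Cref{thm:layered}.
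\end{proof}

\end{document}
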